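\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true, citecolor=cyan, linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\xa}{x^{(a)}}
\newcommand{\xb}{x^{(b)}}
\newcommand{\va}{v^{(a)}}
\newcommand{\vb}{v^{(b)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\title{The delayed Cucker-Smale model on networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Cucker-Smale model on a rooted network, with bounded delays that may depend on the pair and on time. If every arc lying on a cycle is reciprocated, then, under a mild regularity assumption, unconditional flocking holds exactly when the influence function is not integrable. For the classical function this means $\beta\leq 1/2$, whatever the depth of the network and the size of the delays. On the line, with constant delays and weights, non-integrability suffices on every rooted network. In the plane it does not: we construct a strongly connected counterexample with a non-increasing influence function.
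\end{abstract}

\maketitle

\section{Introduction}

The model of Cucker and Smale \cite{CS} describes particles that align their velocities, with a strength given by a function $\psi$ of their distance. Suppose that all particles interact and that $\psi$ is non-increasing. Then the condition
\begin{equation}\label{fat}
\int_0^\infty\psi(r)\,dr=\infty
\end{equation}
forces flocking for all initial data \cite{HL}, and Rodriguez Cartabia \cite{RC} proved that it still does so under a constant delay of any size. The purpose of this paper is to find out how far his theorem survives when each particle perceives only some of the others.

Let $A$ be a set of $N\geq2$ particles, with positions $\xa$ and velocities $\va$ in $\R^d$. Let $G$ be a digraph on $A$, in which $a\to b$ means that $a$ listens to $b$. For $t>0$ we consider
\begin{equation}\label{system}
\left\{\begin{aligned}
\frac{d}{dt}\xa(t)&=\va(t),\\
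\frac{d}{dt}\va(t)&=\sum_{b:\,a\to b}H^{(ab)}(t)\left(\vb(t-\tau_{ab}(t))-\va(t)\right),\\
H^{(ab)}(t)&:=\chi_{ab}(t)\,\psi\left(\left|\xa(t)-\xb(t-\tau_{ab}(t))\right|\right),
\end{aligned}\right.
\end{equation}
with continuous initial data on $[-\tau,0]$. Throughout, $\psi$ is positive, bounded and locally Lipschitz, and the delays $\tau_{ab}$ are continuous with values in $[0,\tau]$. The weights $\chi_{ab}\geq 0$ are bounded and measurable, and there are $T_0,\mu>0$ such that
\begin{equation}\label{PE}
\int_t^{t+T_0}\chi_{ab}(s)\,ds\geq\mu\qquad\text{for all } t\geq0\text{ and all arcs } a\to b.
\end{equation}
Thus links may fail temporarily. Neither weights nor delays need be symmetric. The system of \cite{RC} is the case of the complete graph with $\chi_{ab}=1/(N-1)$ and $\tau_{ab}=\tau$. The classical influence function is
\begin{equation}\label{classical}
\psi(r)=\tilde K(\sigma^2+r^2)^{-\beta},\qquad \tilde K,\sigma>0,\quad\beta\geq0.
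\end{equation}

\begin{defi}
Let $d_X(t)$ and $d_V(t)$ be the diameters of the sets of positions and of velocities at time $t$. A solution has \emph{asymptotic flocking} if $d_X$ is bounded and $d_V(t)\to0$. \emph{Unconditional flocking} means that all solutions have it.

The digraph $G$ is \emph{rooted} if some particle, a \emph{root}, can be reached from every other one by following arcs. It is \emph{reciprocal on cycles} if $b\to a$ whenever the arc $a\to b$ lies on a directed cycle.
\end{defi}

Connected undirected graphs and hierarchies with one leader are rooted and reciprocal on cycles. So are hierarchies of undirected groups with one leading group.

On the complete graph, Continelli \cite{C1,C2} extended \cite{RC} to variable delays, failing links and non-monotone $\psi$, assuming that $\underline\psi(r):=\min_{[0,r]}\psi$ is not integrable. On general networks the known conditions deteriorate with the depth. For \eqref{classical}, Dong, Ha and Kim \cite{DHK}, extending \cite{DQ}, obtain unconditional flocking when $2\beta\gamma<1$, where $\gamma$ is the smallest depth of a spanning tree. Cicolani, Continelli and Pignotti \cite{CCP} treat \eqref{system} on strongly connected digraphs under the condition $\int_0^\infty\underline\psi^{\gamma}=\infty$, where now $\gamma$ is the diameter of $G$. Their recent work \cite{CCP2} allows rooted digraphs and a weaker form of \eqref{PE}, again with a condition involving the depth. On a path of $N$ particles these results require $\beta=O(1/N)$.

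The threshold $\beta=1/2$ is known for hierarchies with a constant delay \cite{PR}. Without delay it is known for symmetric networks and for certain hierarchies of groups (see \cite{ZXZ}), and for all rooted digraphs when $d=1$ \cite{HLZ}.

Theorem \ref{main} removes the dependence on the depth, as well as the passage to $\underline\psi$, for all rooted digraphs that are reciprocal on cycles. One would like \eqref{fat} to suffice on \emph{every} rooted digraph, at least for non-increasing $\psi$. Theorem \ref{line} confirms this on the line, for constant delays and weights. Theorem \ref{counter} shows that it is false in every dimension $d\geq2$. To our knowledge, no such counterexample was known.

The proof of Theorem \ref{main} does not estimate a contraction rate in terms of $d_X$. It shows that $\psi(|\xa-\xb|)\,|\va-\vb|$ is integrable in time on every arc. For this we combine two earlier ideas. The first is the weighted sum of sorted values, used by Hendrickx and Tsitsiklis \cite{HT} for linear systems without delay. The second is the observation in \cite{RC} that a particle retains a fixed fraction of its own velocity over a delay interval. A closely related result is the convergence of linear consensus systems with reciprocal weights and bounded delays, due to Proskurnikov and Calafiore \cite{PC}.

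Section \ref{statements} contains the statements. Theorem \ref{main} is proved in Section \ref{proofmain}, and Section \ref{general} deals with general digraphs.

\section{Main theorems}\label{statements}

In place of monotonicity we shall use the assumption
\begin{equation}\label{slow}
\sup\left\{\psi(r)/\psi(s):\ r,s\geq0,\ |r-s|\leq1\right\}<\infty .
\end{equation}
It holds whenever $\log\psi$ is Lipschitz, in particular for \eqref{classical}.

\begin{thm}\label{main}
Let $G$ be rooted and reciprocal on cycles, and let $\psi$ satisfy \eqref{slow}. For every $d\geq1$ and $\tau\geq0$, system \eqref{system} has unconditional flocking if and only if \eqref{fat} holds. In that case, for each solution there are $p\in\R^d$ and $C,c>0$ such that
\begin{equation}\label{conclusion}
d_X(t)\leq C\quad\text{and}\quad \max_{a\in A}|\va(t)-p|\leq Ce^{-ct}\qquad\text{for all }t\geq0.
\end{equation}
\end{thm}

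\begin{thm}\label{line}
Let $d=1$, let $G$ be any rooted digraph, and let each $\chi_{ab}$ and each $\tau_{ab}$ be constant in time. If \eqref{fat} holds, then every solution satisfies \eqref{conclusion}.
\end{thm}

\begin{thm}\label{counter}
There are a strongly connected digraph $G$ and a non-increasing function $\psi$ satisfying \eqref{fat} and \eqref{slow} with the following property. For every $d\geq 2$, system \eqref{system} with $\chi_{ab}=1/(N-1)$ and $\tau_{ab}=0$ has a solution with $d_V(t)\geq1$ for all $t\geq0$.
\end{thm}

\begin{rem}
For \eqref{classical}, Theorem \ref{main} gives unconditional flocking exactly when $\beta\leq1/2$. It also goes beyond \cite{C1,C2} on the complete graph. For instance,
$$\psi(r)=(1+r)^{-1-\sin\log(1+r)}$$
satisfies \eqref{slow} and equals $1$ along an unbounded sequence, so it satisfies \eqref{fat}. However, $\underline\psi(r)=O(r^{-2})$ is integrable.
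\end{rem}

\begin{rem}
These results have the following limits. On the complete graph, \cite{RC} does not need \eqref{slow} for non-increasing $\psi$, and gives a rate independent of $N$; our constants may depend on $N$. The example in Theorem \ref{counter} has zero delays, and its influence function is a staircase. It does not decide whether $\beta\leq1/2$ suffices for the particular function \eqref{classical} on every rooted digraph when $d\geq2$. We leave that question open.
\end{rem}

\section{Proof of Theorem \ref{main}}\label{proofmain}

Subsection \ref{prelim} fixes the notation and the comparison principle. Subsection \ref{aux} contains two lemmas, of which the second is the main estimate. Subsection \ref{end} applies them to the strongly connected components of $G$.

\subsection{Preliminaries}\label{prelim}

\begin{defi}
We set
\begin{gather*}
K:=\|\psi\|_\infty\max_{a\in A}\sum_{b:\,a\to b}\|\chi_{ab}\|_\infty,\qquad T:=\tau+T_0,\\
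R_V^0:=\max_{a\in A}\max_{s\in[-\tau,0]}|\va(s)|,\qquad \Psi(r):=\int_0^r\psi(|s|)\,ds\quad(r\in\R).
\end{gather*}
A \emph{consensus operator} on a finite set is an operator of the form
$$(Ly)_a(s)=\sum_b h_{ab}(s)\big(y_b(s-\tau_{ab}(s))-y_a(s)\big),$$
with measurable $h_{ab}\geq0$, $\sum_bh_{ab}\leq K$, and continuous delays in $[0,\tau]$.
\end{defi}

Differential inequalities are understood almost everywhere, for locally absolutely continuous functions with continuous history.

\begin{lem}\label{comparison}
If $y\geq0$ on $[t-\tau,t]$ and $y'\geq Ly$ on $[t,t']$, then $y\geq0$ on $[t,t']$, and for $s$ in this interval
\begin{equation}\label{memory}
y_a(s)\geq e^{-K(s-t)}\Big(y_a(t)+\int_t^s\sum_bh_{ab}(r)\,y_b(r-\tau_{ab}(r))\,dr\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $n(s)$ be the largest negative part of the functions $y_a$ on $[t-\tau,s]$. Variation of constants gives $n(s)\leq K\int_t^sn$, so $n=0$ by Gr\"onwall's lemma. Therefore $y_a'+Ky_a\geq\sum_bh_{ab}\,y_b(\cdot-\tau_{ab})\geq 0$, and \eqref{memory} follows.
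\end{proof}

Local existence and uniqueness for \eqref{system} are standard \cite[Chapter 2]{HV}. Lemma \ref{comparison}, applied to affine functions of the velocities, shows that after time $t$ they stay in the convex hull of their values on $[t-\tau,t]$. Hence $|\va|\leq R_V^0$ and solutions are global. Moreover, for $t\geq\tau$ and $s\in[t,t+T]$,
\begin{equation}\label{shift}
\Big|\,|\xa(s)-\xb(s-\tau_{ab}(s))|-|\xa(t)-\xb(t)|\,\Big|\leq 2TR_V^0 .
\end{equation}

\subsection{Auxiliary lemmas}\label{aux}

A set $E\subset A$ is \emph{closed} if $a\in E$ and $a\to b$ imply $b\in E$. The next lemma is standard (compare \cite{DHK,CCP2}) and does not use \eqref{slow}.

\begin{lem}\label{exponential}
Let $G$ be rooted and let $E\neq\emptyset$ be closed. Suppose that $|\xa-\xb|$ is bounded in time for every arc $a\to b$ with $a\in E$. Then the particles of $E$ satisfy \eqref{conclusion}.
\end{lem}

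\begin{proof}
The set $E$ contains a root $o$, which each of its particles reaches through at most $N-1$ arcs of $E$. So the diameter of the positions is bounded. By \eqref{shift} there is $\psi_*>0$ such that $H^{(ab)}\geq\psi_*\chi_{ab}$ on these arcs for $t\geq\tau$.

Let $u_a$ be a fixed coordinate of $\va$. Let $M(t)$ and $m(t)$ be the maximum and minimum of $u_a(s)$ over $a\in E$ and $s\in[t-\tau,t]$. The intervals $[m(t),M(t)]$ are nested. Fix $t\geq\tau$. Changing the sign of $u$ if necessary, assume $u_o(t)\leq(M(t)+m(t))/2$. Put $y=M(t)-u$ and $\delta=e^{-KNT}$. By \eqref{memory},
$$y_o\geq\delta\,(M(t)-m(t))/2\qquad\text{on }[t,t+NT].$$
Suppose that $y_b\geq\theta$ on $[t+lT,t+NT]$, with $l\leq N-2$, and that $a\to b$. Keeping in \eqref{memory} only the integral over $[t+lT+\tau,t+(l+1)T]$, we obtain $y_a\geq\delta\psi_*\mu\theta$ on $[t+(l+1)T,t+NT]$. Hence every $y_a$ is at least $c\,(M(t)-m(t))$ on $[t+(N-1)T,t+NT]$, with $c>0$ independent of $t$. So $M-m$ contracts by the factor $1-c$ in time $NT$.
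\end{proof}

In the following lemma, the extra index $0$ represents a leader at rest.

\begin{lem}\label{key}
Let $B$ be a finite set, and let $L$ be a consensus operator on $B_0=B\cup\{0\}$ with $h_{0b}=0$ for all $b$. Let $w_{ab}\geq0$ ($a\in B$, $b\in B_0$) be bounded measurable functions with $w_{ab}=w_{ba}$ for $a,b\in B$. Suppose that, for some $C_0>0$ and all $t\geq\tau$,
\begin{equation}\label{comparable}
\sup_{s\in[t,t+T]}h_{ab}(s)\leq C_0w_{ab}(t),\qquad w_{ab}(t)\leq C_0\int_t^{t+T_0}h_{ab}(s)\,ds.
\end{equation}
Let $u\geq0$ satisfy $u_0=0$ and $u_a'\leq(Lu)_a+f$ on $[\tau,\infty)$ for $a\in B$, where $f\geq0$ is integrable. Then
$$\int_\tau^\infty\sum_{a\in B}\sum_{b\in B_0}w_{ab}(t)\,|u_a(t)-u_b(t)|\,dt<\infty.$$
\end{lem}

\begin{proof}
Let $U_a(t)=\max_{[t-\tau,t]}u_a$ and $\delta=e^{-KT}$. We fix $t\geq\tau$ and compare $U(t+T)$ with $U(t)$. The constants $c>0$ below do not depend on $t$.

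\textit{Step 1. A linear bound.} For $a\in B$ choose $s_a\in[t+T_0,t+T]$ with $u_a(s_a)=U_a(t+T)$. Given $\xi\in\R^B$, let $y^\xi$ solve $y'=Ly$, with $y_0=0$ and with $y_a=\xi_a$ on $[t-\tau,t]$. Define a linear map $Q$ on $\R^B$ by $(Q\xi)_a=y_a^\xi(s_a)$.

The function $\Phi(s)=\int_t^{\max\{s,t\}}f$ is non-decreasing. So the functions $D_a=y_a^{U(t)}+\Phi-u_a$, $a\in B_0$, satisfy $D'\geq LD$, and they are non-negative on $[t-\tau,t]$. By \eqref{memory}, $D_a(s_a)\geq\delta D_a(t)$. That is,
\begin{equation}\label{linear}
U(t+T)+\delta\big(U(t)-u(t)\big)\leq QU(t)+\Phi(t+T)\one_B
\end{equation}
coordinatewise in $\R^B$.

\textit{Step 2. The action of $Q$ on a set.} Let $S\subset B$ have $k\geq1$ elements, and put
$$W(S)=\sum_{a\in S}\sum_{b\in B_0\setminus S}w_{ab}(t),\qquad y=y^{\one_S},\qquad \xi=Q\one_S.$$
Lemma \ref{comparison} gives $0\leq y\leq1$. Apply \eqref{memory} to $1-y$. First we obtain $1-y_b\geq\delta$ on $[t-\tau,t+T]$ for $b\notin S$. Inserting this in \eqref{memory} for $a\in S$, and using \eqref{comparable}, we get
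\begin{equation}\label{loss}
\sum_{a\in S}(1-\xi_a)\geq\delta^2W(S)/C_0 .
\end{equation}
Next let $\tilde L$ be the operator obtained by keeping only the indices in $B_0\setminus S$, and let
$$\Gamma(s)=\int_t^{\max\{s,t\}}\sum_{b\in B\setminus S}\sum_{a\in S}h_{ba}.$$
On those indices $y'\leq\tilde Ly+\Gamma'$, so $(\Gamma-y)'\geq\tilde L(\Gamma-y)$ and therefore $y\leq\Gamma$. By \eqref{comparable} and the symmetry of $w$,
\begin{equation}\label{gain}
\xi_b\leq\min\{1-\delta,\ C_0TW(S)\}\qquad\text{for }b\in B\setminus S.
\end{equation}

Let $n=\#B$ and $\theta=\min\{\delta/4,\ \delta^2/(4C_0^2T)\}$. For $\zeta\in\R^B$ define
$$F(\zeta)=\max_\pi\sum_{a\in B}\theta^{\pi(a)}\zeta_a,$$
where $\pi$ runs over the bijections $B\to\{1,\dots,n\}$. The function $F$ is monotone and sublinear, and the maximum is attained by any $\pi$ that sorts $\zeta$ in non-increasing order. If $\pi(S)=\{1,\dots,k\}$, then \eqref{loss} and \eqref{gain} give
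$$\sum_a\theta^{\pi(a)}\xi_a\leq F(\one_S)-\theta^k\frac{\delta^2}{C_0}W(S)+2\theta^{k+1}C_0TW(S)\leq F(\one_S)-\theta^k\frac{\delta^2}{2C_0}W(S).$$
Otherwise one of the first $k$ places is taken by some $b\notin S$, and
$$\sum_a\theta^{\pi(a)}\xi_a\leq F(\one_S)-\theta^k\delta+2\theta^{k+1}\leq F(\one_S)-\theta^k\delta/2 .$$
Since $W(S)$ is bounded, both cases yield
\begin{equation}\label{sets}
F(Q\one_S)\leq F(\one_S)-c\,W(S).
\end{equation}

\textit{Step 3. Summation.} Write $U(t)=\int_0^\infty\one_{S(r)}\,dr$, with $S(r)=\{a\in B:U_a(t)>r\}$. One bijection sorts all these indicators at once, so $F(U(t))=\int_0^\infty F(\one_{S(r)})\,dr$. Also,
$$\int_0^\infty W(S(r))\,dr=\sum_{a,b}w_{ab}(U_a-U_b)_+\geq\frac12\sum_{a,b}w_{ab}|U_a-U_b|,$$
where the sums are over $a\in B$ and $b\in B_0$, at time $t$. Sublinearity and \eqref{sets} now give
$$F(QU(t))\leq F(U(t))-\frac c2\sum_{a,b}w_{ab}|U_a-U_b|.$$
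Apply $F$ to \eqref{linear}, and use that $F(\zeta+\zeta')\geq F(\zeta)+\theta^n\sum_a\zeta'_a$ for $\zeta'\geq0$. The functions $w_{ab}$ are bounded, and
$$|u_a-u_b|\leq|U_a-U_b|+(U_a-u_a)+(U_b-u_b).$$
So, with a new $c>0$,
$$c\sum_{a,b}w_{ab}(t)|u_a(t)-u_b(t)|\leq F(U(t))-F(U(t+T))+\int_t^{t+T}f.$$
The integral of the right-hand side over any interval $[\tau,t_1]$ is at most $\int_\tau^{\tau+T}F(U)+T\int_\tau^\infty f$. This proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{end}

\begin{proof}
\textit{Step 1. Sufficiency.} Assume \eqref{fat}. Order the strongly connected components $B_1,B_2,\dots$ of $G$ so that each $E_l=B_1\cup\dots\cup B_l$ is closed, and let $E_0=\emptyset$. We show by induction on $l$ that all arcs starting in $E_l$ have bounded length. Lemma \ref{exponential} then gives \eqref{conclusion}.

Suppose this is known for $E_{l-1}$, and let $B=B_l$. If $l>1$, the velocities of $E_{l-1}$ converge exponentially to some $p$, by Lemma \ref{exponential}. Thus
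$$f(t):=K\max_{b\in E_{l-1}}\max_{s\in[t-\tau,t]}|\vb(s)-p|$$
is integrable. If $l=1$, take $p=0$ and $f=0$.

For an arc $a\to b$ inside $B$, put $h_{ab}=H^{(ab)}$ and $w_{ab}=\psi(|\xa-\xb|)$. For the other pairs in $B$, put $h_{ab}=w_{ab}=0$. Let $h_{a0}$ and $w_{a0}$ be the sums of the same two expressions over the arcs $a\to b$ with $b\notin B$. Every arc inside $B$ lies on a cycle, so $w$ is symmetric on $B$. Condition \eqref{comparable} follows from \eqref{PE}, \eqref{shift} and repeated use of \eqref{slow}.

Let $e$ be a coordinate vector or its opposite. The functions $u_a=\langle\va-p,e\rangle_+$ satisfy $u_a'\leq(Lu)_a+f$. Apply Lemma \ref{key} and add over the $2d$ choices of $e$. We obtain
\begin{equation}\label{L1}
\int_\tau^\infty\psi(|\xa-\xb|)\,|\va-\vb|\,dt<\infty
\end{equation}
for every arc inside $B$. For an arc leaving $B$ we obtain the same with $p$ in place of $\vb$. As $|\vb-p|$ is integrable, \eqref{L1} holds for these arcs too.

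The integrand in \eqref{L1} bounds the derivative of $\Psi(|\xa-\xb|)$. Hence $\Psi(|\xa-\xb|)$ is bounded, and by \eqref{fat} so is $|\xa-\xb|$.

\textit{Step 2. Necessity.} Assume that $\psi$ is integrable. Label the particles $1,\dots,N$ and place them on a line, with $\xa(s)=a(R+s)$ and $\va(s)=a$ for $s\in[-\tau,0]$. As long as $|\va-a|\leq1/4$ for all $a$, each distance $r_{ab}=|\xa-\xb|$, $a\neq b$, is at least $R$ and grows at rate at least $1/2$. The delayed distance differs from $r_{ab}$ by at most $N\tau$. So \eqref{slow} gives
$$|\va(t)-a|\leq C\sum_{b\neq a}\int_0^t\psi(r_{ab}(s))\,ds\leq 2CN\int_R^\infty\psi,$$
with $C$ independent of $R$. For large $R$ this is less than $1/4$. The bound then holds for all times, and $d_V\geq1/2$.
\end{proof}

\section{The case of general digraphs}\label{general}

\subsection{Particles on a line}

The first-order reduction used in \cite{HLZ} remains available when the delays are constant.

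\begin{proof}[Proof of Theorem \ref{line}]
Put $y_{ab}(t)=\xb(t-\tau_{ab})-\xa(t)$. For $t\geq\tau$, system \eqref{system} says that
$$\va-\sum_{b:\,a\to b}\chi_{ab}\Psi(y_{ab})$$
is constant. So each of these sums is bounded in time. Moreover, $y_{ab}$ differs from $\xb-\xa$ by at most $\tau R_V^0$.

Suppose that, at some time $t\geq\tau$, the particle $a$ is within distance $r$ of the rightmost particle. Then $y_{ab}\leq r+\tau R_V^0$ for all arcs $a\to b$. Thus all terms of the sum are bounded above, and hence each one is bounded below. By \eqref{fat}, $\Psi$ is an increasing bijection of $\R$. So every $b$ with $a\to b$ is within a distance $r'$ of the rightmost particle, where $r'$ depends on $r$ but not on $t$.

Start from the rightmost particle and follow at most $N-1$ arcs to a fixed root. This shows that the root stays within a bounded distance of the rightmost particle. The same is true of the leftmost one, so $d_X$ is bounded and Lemma \ref{exponential} applies.
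\end{proof}

\subsection{A network that does not flock}

We now prove Theorem \ref{counter}. It suffices to take $d=2$, and we identify $\R^2$ with $\mathbb C$. We first build an example with unequal constant weights, and remove them at the end.

The network is a ring of twelve cells, each listening to the previous one. Their velocities lie near the vertices of a hexagon. In each stage, six cells move to the next vertex while the other six keep all the vertices occupied. A resting cell can ignore its neighbour because the only arc through which its particle $0$ listens has just passed a large drop of $\psi$, while its other internal arcs have not.

\subsubsection*{The network} Cell $n\in\Z/12\Z$ consists of the particles $(n,0)$, $(n,1)$ and $(n,2)$. With $\nu=572/15$, the arcs and their weights are
\begin{gather*}
(n,0)\xrightarrow{1}(n,2),\qquad (n,1)\xrightarrow{\nu}(n,0),\qquad (n,1)\xrightarrow{39}(n,2),\\
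(n,2)\xrightarrow{39}(n,1),\qquad (n,2)\xrightarrow{23}(n-1,0).
\end{gather*}
Write $V_n=v^{(n,0)}$. Within a given cell, put
$$z_1=x^{(n,1)}-x^{(n,0)},\quad z_2=x^{(n,2)}-x^{(n,1)},\quad z_0=z_1+z_2,\quad y=x^{(n-1,0)}-x^{(n,2)},$$
and let $\psi_i=\psi(|z_i|)$ and $\psi_y=\psi(|y|)$. The equations are
\begin{equation}\label{cell}
V_n'=\psi_0z_0',\qquad (v^{(n,1)})'=39\psi_2z_2'-\nu\psi_1z_1',\qquad (v^{(n,2)})'=23\psi_yy'-39\psi_2z_2'.
\end{equation}
Let $\omega=e^{\mathrm i\pi/3}$. We consider solutions with $x^{(n+2,i)}=\omega x^{(n,i)}$. By uniqueness, this symmetry propagates from the initial positions and velocities.

\subsubsection*{The influence function} For a small $\eps>0$, let
\begin{equation}\label{stairs}
R_l=\eps^{-10^l},\qquad \varphi(r)=\min\{1,e^{-r}\},\qquad \psi(r)=\sum_{l\geq1}\frac{\varphi(r-R_l)}{R_l}.
\end{equation}
This function is positive, bounded and non-increasing. It satisfies \eqref{slow} because $|\psi'|\leq\psi$. It satisfies \eqref{fat} because each term has integral at least $1$.

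\subsubsection*{Some constants} Let $\Cone$ be the closed cone of complex numbers with argument between $-10^\circ$ and $70^\circ$. Since $\cos80^\circ>1/6$,
\begin{equation}\label{acute}
\langle\xi,\zeta\rangle\geq|\xi||\zeta|/6\qquad\text{for }\xi,\zeta\in\Cone.
\end{equation}
Let $\kappa_1=23/\nu$ and $\kappa_2=23/39$, so that
$$2\kappa_1-\tfrac{15}{13}=\tfrac2\nu,\qquad 2\kappa_2-\tfrac{15}{13}=\tfrac1{39}.$$
For $0<\rho<1$, let $q(\rho)=\sqrt{1-3\rho^2/4}-\rho/2$ be the positive solution of $|\rho\omega+q|=1$. Then $q(7/13)=8/13$ and $q'(7/13)=-22/23$. On the interval $J=\{\rho:|\rho-7/13|\leq10^{-3}\}$ we have $|q'|\leq0.96$. Hence, for $\rho\in J$ and $i=1,2$,
\begin{equation}\label{numbers}
\rho>0.537,\qquad \kappa_i<0.61<q(\rho),\qquad \left|\tfrac{15}{13}-q(\rho)-\tfrac7{13}\right|\leq0.96\cdot10^{-3}.
\end{equation}

\subsubsection*{The stages} Let $s_k=R_k^2$ and $j_k=\lfloor k/2\rfloor$. For $k\geq6$, stage $k$ is the time interval $[s_{k-1},s_k]$. During it we call cell $k$ \emph{moving} and cell $k+1$ \emph{resting}. By symmetry, these two cells determine the solution. We say that $(P_k)$ holds if the following is true at time $s_{k-1}$.
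\begin{enumerate}
\item[(i)] We have
$$V_{k-1}-V_k=(1+\eps_k)u_k,\qquad |V_k-V_{k+1}-\eps_{k-1}\omega|\leq13\,\eps\,\eps_{k-1}.$$
Here $\eps_l>0$ and $|u_l|=1$ for $5\leq l\leq k$, with $\eps_5=\eps_6=\eps$, $u_5=u_6=1$, and
$$\tfrac13\leq\eps_{l+1}/\eps_{l-1}\leq\tfrac23,\qquad |u_{l+1}-u_l|\leq2\eps_{l-1}\qquad\text{for }6\leq l<k.$$
\item[(ii)] In both cells, $|z_1'|+|z_2'|\leq R_{k-1}^{-1/2}$, $y\in\Cone$ and $2R_{k-1}\leq|y|\leq R_{k-1}^3$.
\item[(iii)] For $i=1,2$ there are $\rho_i,\tilde\rho_i\in J$ such that
\begin{align*}
|z_i/R_{j_k}-\rho_i\omega-\kappa_i|&\leq2\sqrt\eps&&\text{in the moving cell,}\\
|z_i/R_{j_{k+1}}-\tilde\rho_i\omega|&\leq\sqrt\eps&&\text{in the resting cell.}
\end{align*}
\end{enumerate}

\begin{prop}\label{stage}
If $\eps$ is small enough, then for every $k\geq6$ and every symmetric solution with speeds at most $2$, $(P_k)$ implies $(P_{k+1})$.
\end{prop}

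\begin{proof}
All constants in $O(\cdot)$ are absolute, so the required smallness of $\eps$ does not depend on $k$. Write
$$s=s_{k-1},\quad j=j_k,\quad j'=j_{k+1},\quad \eta=1/R_j,\quad \eps_*=\min\{\eps_{k-1},\eps_k\}.$$
Then $j\leq j'\leq j+1\leq k-2$. By (i), we have $\sum_l\eps_l\leq6\eps$ and $3^{-l}\eps\leq\eps_l\leq\eps$. Since $10^j\geq k+3$,
\begin{equation}\label{small}
|u_k-1|\leq12\eps,\qquad \eta\leq\eps^2\eps_* .
\end{equation}
By $(P_k)$ and \eqref{numbers}, the following conditions hold at time $s$:
\begin{equation}\label{boot}
\begin{aligned}
&|z_2|<|z_0|,\quad y'\in\operatorname{int}\Cone,\quad |y'|>\eps_*/2&&\text{in both cells,}\\
&|z_1|,|z_2|<R_{j+1}&&\text{in the moving cell,}\\
&|z_1|,|z_2|<R_{j'}&&\text{in the resting cell.}
\end{aligned}
\end{equation}
Let $t^*$ be the first time in $(s,s_k]$ at which one of them fails, or $t^*=s_k$ if none does. In Steps 1 to 5 we work on $[s,t^*]$ and recover \eqref{boot} on this closed interval, which proves $t^*=s_k$. Step 6 verifies $(P_{k+1})$.

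\textit{Step 1. Relative velocities inside a cell.} This step and the next concern both cells. By \eqref{acute}, $|y|$ is non-decreasing, so $2R_{k-1}\leq|y|\leq R_k^3$. Together with \eqref{boot}, this gives
$$\psi_y\leq3/R_k,\qquad \psi_1,\psi_2\geq1/R_{k-2},\qquad \psi_0\leq\psi_2.$$
By \eqref{cell}, the functions $g_i=z_i'$ solve
\begin{equation}\label{coop}
\begin{aligned}
g_1'&=-(\nu\psi_1+\psi_0)g_1+(39\psi_2-\psi_0)g_2,\\
g_2'&=\nu\psi_1g_1-78\psi_2g_2+23\psi_yy'.
\end{aligned}
\end{equation}
We regard this as a linear system with forcing term $23\psi_yy'$. The norm $\|g\|=3|g_1|+2|g_2|$ satisfies
$$\|g\|'\leq-\nu\psi_1|g_1|-39\psi_2|g_2|+46\psi_y|y'|\leq-\|g\|/R_{k-2}+O(1/R_k).$$
Therefore
\begin{equation}\label{tight}
\|g(t)\|\leq3R_{k-1}^{-1/2}e^{-(t-s)/R_{k-2}}+O(R_{k-2}/R_k)=O(\eta).
\end{equation}

Split $g=g^0+g^1$, where $g^0$ solves the homogeneous system with $g^0(s)=g(s)$. The same estimate gives $\int_s^{t^*}\|g^0\|\leq3R_{k-2}R_{k-1}^{-1/2}\leq1$. The off-diagonal coefficients of \eqref{coop} are non-negative. So, by Duhamel's formula, each $g_i^1(t)$ is an integral of past values of $y'$ against a non-negative scalar kernel.

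Put $\zeta_i(t)=z_i(s)+\int_s^tg_i^1$ for $i=1,2$, and $\zeta_0=\zeta_1+\zeta_2$. For $i=0,1,2$ we then have
\begin{equation}\label{outward}
\begin{gathered}
\zeta_i,\zeta_i'\in\Cone,\qquad |\zeta_i|'\geq|\zeta_i'|/6,\\
|\zeta_i(s)|\geq R_j/2,\qquad \int_s^{t^*}|z_i'-\zeta_i'|\leq1 .
\end{gathered}
\end{equation}
In particular $|z_0|-|z_2|\geq|\zeta_1|/6-2>0$, which recovers the first condition in \eqref{boot}.

\textit{Step 2. Impulses.} Let $z$ be one of $z_0,z_1,z_2,y$, and let $\zeta$ be the corresponding path of Step 1. For $z=y$ we take $\zeta=y$, which also satisfies \eqref{outward}. Given $t$, let $z[l]$ be the value of $z$ at the first time in $[s,t]$ at which $|z|\geq R_l$, and let $z[l]=z(t)$ if there is no such time. We claim that
\begin{equation}\label{impulse}
\int_s^t\psi(|z|)z'=\sum_{l\geq1}\frac{z[l]-z(s)}{R_l}+O(\eta).
\end{equation}
Before the time that defines $z[l]$ we have $\varphi(|z|-R_l)=1$. After it, we use $\varphi(|z|-R_l)\leq e^{R_l+1-|\zeta|}$ and \eqref{outward}. They show that the remaining integral of $\varphi(|z|-R_l)|z'|$ is $O(e^{-(|z(s)|-R_l)_+})$. After division by $R_l$, these errors add up to $O(\eta)$ for $l\geq j$, and to $O(e^{-R_j/4})$ for $l<j$. This proves \eqref{impulse}.

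Denote the left-hand side of \eqref{impulse} by $Z_0,Z_1,Z_2,Y$, respectively. The terms with $R_l\leq|z(s)|$ vanish. By (iii) and \eqref{numbers}, $|z_0(s)|>R_j$ in the moving cell and $|z_0(s)|>R_{j'}$ in the resting cell. Using \eqref{boot} to bound the terms with large $l$, we obtain the following, with $i=1,2$. In both cells,
\begin{equation}\label{Y}
Y=y[k]/R_k+O(\eta).
\end{equation}
In the resting cell,
\begin{equation}\label{Zrest}
Z_0=O(\eta),\qquad Z_i=\frac{z_i(t)-z_i(s)}{R_{j'}}+O(\eta).
\end{equation}
In the moving cell,
\begin{equation}\label{Zmove}
Z_0=\frac{z_0[j+1]}{R_{j+1}}+O(\eta),\qquad Z_i=\frac{z_i[j]-z_i(s)}{R_j}+\frac{z_i(t)}{R_{j+1}}+O(\eta).
\end{equation}
Finally we integrate \eqref{cell}. By \eqref{tight}, the three velocities of a cell agree up to $O(\eta)$. So, in both cells,
\begin{equation}\label{balance}
V_n(t)-V_n(s)=Z_0,\qquad Z_i=\kappa_iY-\left(2\kappa_i-\tfrac{15}{13}\right)Z_0+O(\eta).
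\end{equation}

\textit{Step 3. The velocities of the cells.} By \eqref{Zrest} and \eqref{balance}, $V_{k+1}$ changes by $O(\eta)$, and so does $V_{k-1}=\omega^{-1}V_{k+1}$. Consider the component orthogonal to $u_k$ of a velocity minus $V_k(s)$. It is $O(\eta)$ at all times for $V_{k-1}$, and it is $O(\eta)$ at time $s$ for the three particles of cell $k$. Since $(k-1,0)$ is the only outside particle they listen to, the maximum principle shows that it remains $O(\eta)$ for them.

In the moving cell define
$$\lambda(t)=\min\{1,|\zeta_0(t)|/R_{j+1}\},$$
which is non-decreasing. By \eqref{Zmove} and \eqref{outward}, $|Z_0|=\lambda+O(\eta)$ and $Z_0$ is within $O(\eta)$ of $\Cone$. We have just seen that $Z_0$ is also within $O(\eta)$ of the line $\R u_k$. Hence
\begin{equation}\label{flight}
V_k(t)-V_k(s)=Z_0=\lambda(t)u_k+O(\eta).
\end{equation}
With (i), \eqref{small} and \eqref{tight}, this gives
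\begin{equation}\label{yprime}
\begin{aligned}
y'&=(1+\eps_k-\lambda)(1+O(\eps))&&\text{in the moving cell,}\\
y'&=\eps_{k-1}(\omega+O(\eps))+\lambda(1+O(\eps))&&\text{in the resting cell.}
\end{aligned}
\end{equation}
This recovers the conditions on $y'$ in \eqref{boot}.

\textit{Step 4. The moving cell.} By \eqref{yprime}, $y'$ has argument $O(\eps)$. By Step 1, the same is true of $\zeta_1'$ and $\zeta_2'$ whenever they are non-zero. Since $y(s)=O(\eta R_k)$ and $z_i(s)=O(R_j)$, it follows that
\begin{equation}\label{horizontal}
Y=\frac{|y[k]|}{R_k}+O(\eps),\qquad \frac{z_i}{R_{j+1}}=\frac{|z_i|}{R_{j+1}}+O(\eps).
\end{equation}
By (iii) and the definition of $q$, it also follows that
$$\frac{z_i[j]-z_i(s)}{R_j}=d_i+O(\sqrt\eps),\qquad 0\leq d_i\leq q(\rho_i)-\kappa_i,$$
where $d_i=q(\rho_i)-\kappa_i$ once $|z_i|$ has reached $R_j$. Now \eqref{Zmove}, \eqref{balance} and \eqref{flight} give
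\begin{equation}\label{timer}
d_i+\frac{|z_i|}{R_{j+1}}=\kappa_i\frac{|y[k]|}{R_k}-\left(2\kappa_i-\tfrac{15}{13}\right)\lambda+O(\sqrt\eps).
\end{equation}
As $|y[k]|\leq R_k$, we get $|z_i|\leq0.7R_{j+1}$. This recovers the second line of \eqref{boot}.

Suppose that $|y|$ has reached $R_k$. Since $\lambda\leq1$, \eqref{timer} and \eqref{numbers} give
$$|z_i|/R_{j+1}\geq\tfrac{15}{13}-q(\rho_i)-O(\sqrt\eps)>0.53\qquad(i=1,2).$$
So both $|z_i|$ have passed $R_j$, and $|z_0|>1.05R_{j+1}$ by \eqref{horizontal}. Returning to \eqref{timer}, we conclude that
\begin{equation}\label{done}
\lambda=1,\qquad \frac{|z_i|}{R_{j+1}}=\tfrac{15}{13}-q(\rho_i)+O(\sqrt\eps)\qquad\text{once }|y|\geq R_k.
\end{equation}
While $\lambda\leq1/2$ we have $\operatorname{Re}y'\geq0.4$. If this lasted until time $s+3R_k$, then $|y|$ would reach $R_k$, contradicting \eqref{done}. Hence $\lambda\geq1/2$ for $t\geq s+3R_k$.

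\textit{Step 5. The resting cell.} Here $\operatorname{Re}y'\geq0$ always, and $\operatorname{Re}y'\geq0.4$ for $t\geq s+3R_k$, by \eqref{yprime} and Step 4. So $|y|\geq R_k$ for $t\geq s+6R_k$. Thus $y[k]-y(s)$ is the integral of $y'=\lambda+O(\eps)$ over a time at most $6R_k$, and \eqref{Y} becomes $Y=|y[k]|/R_k+O(\eps)$. By \eqref{Zrest} and \eqref{balance},
\begin{equation}\label{hold}
\frac{z_i(t)}{R_{j'}}=\frac{z_i(s)}{R_{j'}}+\kappa_i\frac{|y[k]|}{R_k}+O(\eps).
\end{equation}
The modulus of the right-hand side is at most $|\tilde\rho_i\omega+\kappa_i|+O(\sqrt\eps)$, which is less than $1$ by \eqref{numbers}. This recovers the last line of \eqref{boot}, and so $t^*=s_k$.

\textit{Step 6. The state at time $s_k$.} In the next stage, cell $k+1$ is moving. The resting cell is $k+2$, which is cell $k$ multiplied by $\omega$.

In both cells, $|y(s_k)|\geq\eps_*(s_k-s)/12\geq2R_k$. In cell $k$ the argument of $y(s_k)$ is $O(\eps)$, so $\omega y(s_k)\in\Cone$. In cell $k+1$ we already know that $y(s_k)\in\Cone$. By \eqref{tight}, $\|g(s_k)\|\leq R_k^{-1/2}$. This proves (ii).

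In cell $k+1$, \eqref{hold} holds with $|y[k]|=R_k$. It gives the first condition of (iii), with error at most $\sqrt\eps+O(\eps)\leq2\sqrt\eps$. In cell $k$, the numbers $|z_i|/R_{j+1}$ belong to $J$, by \eqref{done} and \eqref{numbers}. Since $j_{k+2}=j+1$, \eqref{horizontal} gives the second condition of (iii), with error $O(\eps)\leq\sqrt\eps$.

Finally $\lambda(s_k)=1$, so \eqref{flight}, (i) and \eqref{small} give, at time $s_k$,
\begin{align*}
V_k-V_{k+1}&=u_k\big(1+\eps_{k-1}(\omega+O(\eps))\big),\\
V_{k+1}-V_{k+2}&=\omega(V_{k-1}-V_k)=\eps_k\omega u_k+O(\eta).
\end{align*}
Because $\operatorname{Re}\omega=1/2$, the first vector equals $(1+\eps_{k+1})u_{k+1}$ with
$$\eps_{k+1}=\eps_{k-1}\big(\tfrac12+O(\eps)\big),\qquad |u_{k+1}|=1,\qquad |u_{k+1}-u_k|\leq2\eps_{k-1}.$$
By \eqref{small}, the second is within $13\,\eps\,\eps_k$ of $\eps_k\omega$. This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
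We prescribe symmetric data at time $s_5$. Give the three particles of each cell the same velocity, with
$$(1-\omega)V_5=1+\eps+\eps\omega,\qquad V_6=V_5-(1+\eps).$$
Then $V_6-V_7=\eps\omega$. All speeds are $1+O(\eps)$, so they remain at most $2$. In cells $6$ and $7$ take $y=2R_5$, and choose $z_1,z_2$ as in (iii). These differences come from symmetric positions: the only constraint is that the sum of $y+z_0$ over the two cells equals $(1-\omega)x^{(5,0)}$, and this determines $x^{(5,0)}$.

Thus $(P_6)$ holds, and Proposition \ref{stage} gives $(P_k)$ for every $k\geq6$. In particular $d_V(s_{k-1})\geq1$ for all $k\geq 6$. Without delay $d_V$ is non-increasing, so $d_V\geq1$ at all times. We move the origin of time to $s_5$.

It remains to remove the weights. For each weight $\chi$, the number $15\chi$ is an integer between $1$ and $585$. Replace each particle by $585$ copies, indexed by $\Z/585\Z$, with the same initial data. For an arc of weight $\chi$, let copy $m$ of its tail listen to copies $m,\dots,m+15\chi-1$ of its head. All copies of $(n,1)$ and of $(n,2)$ then listen to each other, and along each original arc every copy of either end is joined to some copy of the other. So the new digraph, with $N=36\cdot585$ particles, is strongly connected.

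Give every arc the weight $1/(N-1)$, and use the influence function $(N-1)\psi/15$. Assigning to each copy the trajectory of its original particle yields a solution of \eqref{system} with $d_V\geq1$.
\end{proof}

\end{document}
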